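\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\trace}{trace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[The exact range of the moderate deviation principle]
{The exact range of the moderate deviation principle for diffusion processes, and what lies beyond it}
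\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $S^\kappa_t=t^{-\kappa}\int_0^tH(X_s)ds$ for an ergodic diffusion in $\R^d$ whose inward drift is at least of order $|x|^\alpha$, $\alpha\ge-1$, and a centered measurable $H=O(|x|^p)$, $p\in\R$. We determine all triples $(\alpha,p,\kappa)$ for which the moderate deviation principle is guaranteed. It holds for every $\kappa\in(\frac12,1)$ if $p\le2\alpha$ or $p<\alpha$. Otherwise it holds for $\kappa<\frac{p+1-\alpha}{2p+1-3\alpha}$, and this bound cannot be relaxed. For $\alpha>-1$ and asymptotically homogeneous data, we prove a large deviation principle for all the remaining $\kappa$. At the threshold, its rate function combines the Gaussian one with a Freidlin--Wentzell action. This proves, in any dimension and without reversibility, a phase transition predicted by Smith for the Ornstein--Uhlenbeck process.
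\end{abstract}

\maketitle

\section{Introduction}

This paper is about the moderate deviation principle (MDP) for
\[
S^\kappa_t=\frac{S_t}{t^\kappa},\qquad S_t=\int_0^tH(X_s)ds,\qquad t\to\infty .
\]
Here $X$ is an ergodic solution of the It\^o equation
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sigma(X_t)dW_t,\qquad X_0=x\in\R^d,
\end{equation}
and $H:\R^d\to\R^q$ has zero mean under the invariant measure $\mu$. The basic case is that of a bounded nonsingular $a=\sigma\sigma^*$ and
\begin{equation}\label{VK}
\ip{x}{b(x)}\le-r|x|^{1+\alpha}\ \text{ for large }|x|,\qquad |H(x)|\le C(1+|x|)^p .
\end{equation}

Guillin and Liptser \cite[Theorem 3.1]{GL} proved the MDP for all $\kappa\in(\frac12,1)$ when
\[
\alpha\ge1,\qquad p<\min\{\alpha-1,\tfrac12(\alpha+1)\}.
\]
By separate arguments they treated Lipschitz $H$ for dissipative equations, and several classes of $H$ for linear equations.

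We find the exact range for all $\alpha\ge-1$ and $p\in\R$. Put
\begin{equation}\label{k1}
\kappa_1=\begin{cases}1,& p\le2\alpha\ \text{ or }\ p<\alpha,\\[1mm]
\dfrac{p+1-\alpha}{2p+1-3\alpha},&\text{otherwise}.\end{cases}
\end{equation}
The MDP holds for $\frac12<\kappa<\kappa_1$ (Theorem \ref{t1}), and for every other $\kappa\in(\frac12,1)$ there is a counterexample (Theorem \ref{t2}). When $\alpha>-1$ and $b,\sigma,H$ are homogeneous at infinity, we prove the large deviation principle (LDP) which replaces the MDP for each $\kappa\ge\kappa_1$ in $(\frac12,1)$ (Theorem \ref{t3}). Degenerate linear equations are included.

The value of $\kappa_1$ can be guessed as follows. An excursion to the height $R$ costs $R^{1+\alpha}$, lasts $R^{1-\alpha}$, and adds $R^{p+1-\alpha}$ to $S_t$. It therefore produces $S_t\approx t^\kappa$ at the cost $t^{\kappa\gamma}$, where
\begin{equation}\label{gamma}
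\gamma=\frac{1+\alpha}{p+1-\alpha}.
\end{equation}
The Gaussian cost is $t^{2\kappa-1}$, and the two are equal at $\kappa=1/(2-\gamma)$, the fraction in \eqref{k1}. For $p<\alpha<0$, however, this excursion does not fit into $[0,t]$. As a result, for $\alpha<0$ the threshold jumps from $1/(1-\alpha)$ to $1$ as $p$ falls below $\alpha$, and the MDP holds on the whole range even for polynomially ergodic processes.

For $\alpha>0$, the region $p\le2\alpha$ is in substance known from the Lyapunov and spectral methods of Wu \cite{Wu}, Kontoyiannis and Meyn \cite{KM} and Gao \cite{Gao}. Douc, Fort and Guillin \cite{DFG} proved an MDP for subgeometrically ergodic processes and bounded $H$, and left the unbounded case open. For Markov chains, there are criteria based on regeneration in \cite{DG,DGM}. For diffusions and polynomially growing $H$, an MDP under restrictions on the growth is given in \cite{GS}, and concentration inequalities in \cite{AST}.

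Less is known past the threshold. Bazhba, Blanchet, Laeven and Zwart \cite{BBLZ} found the exponent $\gamma$ and the upper tail at $\kappa=1$ for $d=1$, $b(x)=-\sign(x)|x|^\alpha$, $0<\alpha\le1$, and the observable $|x|^p$. They left $\alpha>1$ for future work. Ferr\'e \cite{Fe} treated the Ornstein--Uhlenbeck process at $\kappa=1$, confirming a computation of Nickelsen and Touchette \cite{NT}. For that process and $\kappa=\kappa_1$, Smith \cite{Sm} derived by physical arguments a rate function with a first-order phase transition, and asked how universal it is. The same form is known for independent summands with Weibull tails \cite{Na,BKLP}. We know of no earlier proof for a diffusion.

The proof in \cite{GL} needs bounds on the gradient of the corrector and an exponential law of large numbers for a quadratic variation. We use neither. We expand the Feynman--Kac eigenfunction to second order, in the manner of the perturbed test functions of \cite{PSV} (a formal version appears in \cite{Sm}), and add a small multiple of a Lyapunov function. This gives an exponential supermartingale which is frozen away from the origin. Large excursions can then be studied separately, by the entropy method of \cite{Fo,BD} and the action functional of \cite{FW}.

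Section \ref{s2} contains the notation and the key estimate. The results and examples are in Section \ref{s3}, and the proofs in Section \ref{s4}. Section \ref{s5} gives a statistical illustration. Auxiliary estimates are collected in Appendix \ref{sA}.

\section{Preliminaries}\label{s2}

The coefficients $b,\sigma$ are Borel and locally bounded. Under $P_x$, the process $X$ is a nonexplosive solution of \eqref{sde}, strong Markov with respect to a filtration satisfying the usual conditions. We use the following conventions.

\smallskip
- $\LL$ is the generator. For nonsmooth $u$, the equality $\LL u=\mathsf f$ means that $u$ is continuous and $u(X_t)-\int_0^t\mathsf f(X_s)ds$ is a local martingale under every $P_x$.

- $c,C$ are positive constants which may change from line to line.

- Inside time integrals, $w$ stands for $w(X_s)$.

- Standard facts on large deviations are taken from \cite{DZ}.

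\smallskip
Our standing assumptions are these.

\smallskip
$\mathbf{(A_0)}$ For each $t>0$, the transition kernel is strong Feller and charges every nonempty open set.

$\mathbf{(A_\alpha)}$ There is a $C^2$ function $w\ge1$, tending to infinity with $|x|$, such that
\[
\LL w\le-rw^\alpha,\qquad|\sigma^*\nabla w|^2\le\Lambda
\]
outside a compact set. Here $\alpha\ge-1$ and $r,\Lambda>0$. If $\alpha=-1$, then $2r>\Lambda$.

$\mathbf{(A_p)}$ $H$ is Borel, $|H|\le Cw^p$, and $\mu(H)=0$.

\smallskip
In the rest of this section either $\alpha>-1$, or $\alpha=-1>p$. In the latter case we increase $p$, if necessary, so that $-2<p<-1$. Lemma \ref{a2} provides $\mu$, a vector function $U$ and a matrix function $U_2$ with
\begin{equation}\label{Q}
\LL U=-H,\qquad Q:=\mu(HU^*+UH^*),\qquad\LL U_2=-\tfrac12(HU^*+UH^*-Q).
\end{equation}
Thus $U$ is the corrector and $Q$ is the covariance matrix of \cite{GL}. Put
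\[
\Psi(\lambda)=\tfrac12\ip{\lambda}{Q\lambda},\qquad
J_\iota(Y)=\sup_\lambda\{\ip{\lambda}{Y}-\iota\Psi(\lambda)\},\quad\iota\ge0 .
\]
The function $J=J_1$ equals $\frac12\ip{Y}{Q^\oplus Y}$ on the range of $Q$, where $Q^\oplus$ is the pseudoinverse, and is infinite elsewhere. We have $J_\iota=J/\iota$ for $\iota>0$, while $J_0$ is zero at the origin and infinite elsewhere. We say that $S_t/\ell_t$ \emph{obeys the MDP} if it obeys the LDP with speed $\ell_t^2/t$ and rate function $J$.

Let $V=G(w)$ be the Lyapunov function of Lemma \ref{a1}. Here $G(y)=\exp(\eps_0y^{1+\alpha})$ if $\alpha>-1$, and $G(y)=y^m$ with some $m>2$ if $\alpha=-1$. Fix $\delta>0$, sufficiently small if $\alpha>-1$, and in $(2/m,1)$ if $\alpha=-1$. For a small parameter $\vt>0$, set
\begin{gather*}
\rho=\vt^{-\delta},\qquad\widehat H=H\one_{\{w\le\rho\}},\qquad\widehat S_t=\int_0^t\widehat H(X_s)ds,\\
\tau=\inf\{s:w(X_s)\ge\rho\},\qquad N_t=\int_0^tw^{2\alpha}\one_{\{w>\rho\}}ds .
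\end{gather*}
In both cases
\begin{equation}\label{Grho}
1/G(\rho)=o(\vt^2),\qquad\vt\to0 .
\end{equation}

All our results rest on the next theorem.

\begin{theorem}\label{key}
The matrix $Q$ is nonnegative definite. Fix $\lambda\in\R^q$ and $\eps>0$. The following holds for all small $\vt$.

{\rm(i)} There is a continuous $F:\R^d\to[\frac12,4]$ such that
\[
Z_t=F(X_t)\exp\Big(\vt\ip{\lambda}{\widehat S_t}-\vt^2(\Psi(\lambda)+\eps)\int_0^t\one_{\{w\le2\rho\}}ds\Big)
\]
is a supermartingale under every $P_x$, and $\int\one_{\{w>2\rho\}}d\langle Z\rangle=0$. In particular,
\[
E_xe^{\vt\ip{\lambda}{\widehat S_t}}\le8e^{t\vt^2(\Psi(\lambda)+\eps)}\quad\text{for all }x\text{ and }t .
\]

{\rm(ii)} If $x$ is fixed in advance, then
\[
E_x\big[e^{\vt\ip{\lambda}{S_t}};\tau>t\big]\ge\tfrac14e^{t\vt^2(\Psi(\lambda)-\eps)}\quad\text{for all }t .
\]
\end{theorem}

\begin{proof}
Write $\theta=\vt\lambda$ and $\Psi=\Psi(\lambda)$, and put
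\[
f=1+\ip{\theta}{U}+\ip{\theta}{U_2\theta},\qquad g=V/G(\rho).
\]
By Lemma \ref{a2} and the choice of $\delta$, uniformly on $\{w\le2\rho\}$,
\begin{equation}\label{small}
f-1=o(1),\qquad\vt|H||U_2|=o(1),\qquad\vt|H|+\vt^2=o(w^{2\alpha}).
\end{equation}
Indeed, for $\alpha>-1$ all the functions involved are bounded by a fixed power of $w$. For $\alpha=-1$ we use $|U|\le Cw^{p+2}$, $|U_2|\le Cw^2$, $p+2<1$ and $\vt\rho\to0$. The same bounds give $|f-1|=o(1)(1+g)$ uniformly on $\R^d$, because $y^k/G(y)$ decreases for large $y$ for each power $k$ that occurs.

From \eqref{Q} we get the identity
\[
\LL f+\ip{\theta}{H}f=\vt^2\Psi+\ip{\theta}{H}\ip{\theta}{U_2\theta}.
\]
Let $\KK_\pm=\LL+\ip{\theta}{\widehat H}-\vt^2(\Psi\pm\eps)$. Then \eqref{Grho}, \eqref{small} and \eqref{drift} give
\begin{align*}
\KK_\pm f&=\vt^2(\mp\eps+o(1))&&\text{on }\{w\le\rho\},\\
\KK_+f&=o(w^{2\alpha})&&\text{on }\{\rho<w\le2\rho\},\\
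\KK_\pm g&\le-c_0w^{2\alpha}g+o(\vt^2)&&\text{on }\{w\le2\rho\}.
\end{align*}
Since $g\ge1$ on $\{w\ge\rho\}$, it follows that
\begin{equation}\label{subsup}
\KK_+(f+g)\le0\ \text{ on }\{w\le2\rho\},\qquad\KK_-(f-2g)\ge0\ \text{ on }\{w\le\rho\}.
\end{equation}

The function $f-2g$ is at least $\frac12$ at $x$, at most $2$ on $\{w\le\rho\}$, and negative on $\{w=\rho\}$. Stopping the corresponding submartingale at $t\wedge\tau$ proves (ii). Stopping the supermartingale built on $f+g$ shows that the expectation in (ii) is at most $4e^{t\vt^2(\Psi+\eps)}$. Take $t=\vt^{-3}$. Then $\Psi(\cdot)$ is the limit of the convex functions $\lambda\mapsto\vt\log E_x[e^{\vt\ip{\lambda}{S_t}};\tau>t]$, so $Q\ge0$.

Finally, let $\chi$ be a concave nondecreasing $C^2$ function, equal to the identity on $[0,3]$ and constant on $[4,\infty)$. Put $F=\chi(y)$, where $y=f+g$. We have $y\ge\frac12$ everywhere and $y\le3$ on $\{w\le\rho\}$. On $\{w\ge2\rho\}$ we have $y>4$, because $G(2\rho)>4G(\rho)$. Apply It\^o's formula to $Z$ and discard the nonpositive term with $\chi''$. Up to the exponential factor, the remaining drift is
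\begin{itemize}
\item $\KK_+(f+g)\le0$ on $\{w\le\rho\}$;
\item at most $\vt^2(\Psi+\eps)(y\chi'(y)-\chi(y))\le0$ on $\{\rho<w\le2\rho\}$;
\item zero on $\{w>2\rho\}$.
\end{itemize}
So $Z$ is a positive local supermartingale, hence a supermartingale. Its martingale part carries the factor $\chi'(y)$, which vanishes on $\{w>2\rho\}$.
\end{proof}

\section{Main results}\label{s3}

\subsection{The range of the MDP}

\begin{theorem}\label{t1}
Assume $\mathbf{(A_0)}$, $\mathbf{(A_\alpha)}$ and $\mathbf{(A_p)}$. If $\ell_t/\sqrt t\to\infty$ and $\ell_t/t^{\kappa_1}\to0$, then $S_t/\ell_t$ obeys the MDP for every initial point. In particular, $S_t^\kappa$ obeys the MDP for $\frac12<\kappa<\kappa_1$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\alpha\ge-1$, $p\in\R$, $\kappa\in(\frac12,1)$ and $\kappa\ge\kappa_1$. There is a model with $d=q=1$, $\sigma=1$ and $w=(1+x^2)^{1/2}$ which satisfies $\mathbf{(A_0)}$, $\mathbf{(A_\alpha)}$, $\mathbf{(A_p)}$ and for which $S^\kappa_t$ does not obey the MDP.
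\end{theorem}

\subsection{The threshold and beyond}

Now let $\alpha>-1$ and $\kappa_1<1$. The latter means that $p>2\alpha$ and $p\ge\alpha$, and then $0<\gamma<1$. We add one assumption.

\smallskip
$\mathbf{(A_\infty)}$ We have $w\asymp1+|x|$. There are continuous functions $\bar b,\bar\sigma,\bar H$ on $\R^d\setminus\{0\}$, positively homogeneous of degrees $\alpha,0,p$, such that
\[
b=\bar b+o(|x|^\alpha),\qquad\sigma=\bar\sigma+o(1),\qquad H=\bar H+o(|x|^p),\qquad|x|\to\infty .
\]
Moreover, one of the following holds:

(E) $a\ge c\,\mathrm I$ on $\R^d$;

(L) $\alpha=1$, $b(x)=\mathsf Ax$, $\sigma=\mathsf B$, and $[\mathsf B,\mathsf{AB},\dots,\mathsf A^{d-1}\mathsf B]$ has rank $d$.

\smallskip
By a \emph{path} we mean an absolutely continuous $\phi:[0,T]\to\R^d$, together with a control $u\in L^2$, such that
\[
\dot\phi=\bar b(\phi)+\bar\sigma(\phi)u\ \text{ a.e. on }\{\phi\ne0\},\qquad\int_{\{\phi\ne0\}}|\phi|^pds<\infty .
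\]
Its duration, cost and area are
\[
T(\phi)=T,\qquad\cC(\phi)=\frac12\int_0^T|u|^2ds,\qquad\cA(\phi)=\int_{\{\phi\ne0\}}\bar H(\phi)ds .
\]
A \emph{loop} is a path with $T>0$ and $\phi(0)=\phi(T)=0$. For $T\in[0,\infty]$ define
\begin{align*}
I_T(z)&=\lim_{\eps\downarrow0}\inf\{\cC(\phi):\phi(0)=0,\ |\cA(\phi)-z|<\eps,\ T(\phi)<T+\eps\},\\
\bar\Psi(\lambda)&=\sup_{\text{loops}}\frac{\ip{\lambda}{\cA(\phi)}-\cC(\phi)}{T(\phi)}\ \ge0,
\end{align*}
and write $I=I_\infty$. The \emph{scaling} $\phi\mapsto c\,\phi(c^{\alpha-1}\cdot)$ multiplies duration, cost and area by $c^{1-\alpha}$, $c^{1+\alpha}$ and $c^{p+1-\alpha}$. Hence $I$ is homogeneous of degree $\gamma$.

A second threshold is
\[
\kappa_2=\frac{p+1-\alpha}{1-\alpha}\ \text{ if }\alpha<1,\qquad\kappa_2=\infty\ \text{ if }\alpha\ge1 .
\]
We have $\kappa_2\ge\kappa_1$, with equality only for $p=\alpha$. Also, $\kappa_2<1$ only for $p<0$.

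\begin{theorem}\label{t3}
Let $\alpha>-1$ and $\kappa_1<1$, and assume $\mathbf{(A_0)}$, $\mathbf{(A_\alpha)}$, $\mathbf{(A_p)}$, $\mathbf{(A_\infty)}$. Put $\iota=1$ if $\kappa=\kappa_1$ or $p=\alpha$, and $\iota=0$ otherwise. For every initial point, $S^\kappa_t$ obeys the LDP with the following speed and good rate function.

{\rm(a)} For $\kappa_1\le\kappa<\kappa_2$, the speed is $t^{\kappa\gamma}$ and the rate function is
\[
\inf_z\{J_\iota(Y-z)+I(z)\}.
\]
In particular, it equals $I$ when $\kappa>\kappa_1$.

{\rm(b)} For $\kappa=\kappa_2$, the speed is $t^{\kappa\gamma}$ and the rate function is
\[
\inf_{z,\ 0\le T\le1}\{J_{\iota(1-T)}(Y-z)+I_T(z)\}.
\]

{\rm(c)} For $\kappa_2<\kappa<1$, the speed is $t^{1-2\alpha(1-\kappa)/p}$ and the rate function is the Legendre transform of $\max\{\iota\Psi,\bar\Psi\}$.
\end{theorem}

For $p>0$, part (a) covers all of $[\kappa_1,1]$, including the large deviation scale $\kappa=1$. For $\alpha=-1$ we determine the range of the MDP, but prove no LDP outside it.

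\begin{corollary}\label{cor}
In the setting of Theorem \ref{t3}, let $p>\alpha$ and $\bar H\not\equiv0$. For $\kappa\in(\frac12,1)$, the family $S_t^\kappa$ obeys the MDP if and only if $\kappa<\kappa_1$.
\end{corollary}

\subsection{Nonlinear and linear models}

Let $a$ be bounded, continuous and positive definite, and let \eqref{VK} hold with $\alpha>-1$. Then $\mathbf{(A_0)}$ holds \cite{SV}, and so does $\mathbf{(A_\alpha)}$, with $w=(1+|x|^2)^{1/2}$ and a smaller $r$. For $\alpha=-1$ the same is true if $r$ is large enough.

Next, let $b(x)=\mathsf Ax$ with $\mathsf A$ stable, and let $\sigma=\mathsf B$ satisfy the rank condition in (L). The transition law is a nondegenerate Gaussian, which gives $\mathbf{(A_0)}$. Condition $\mathbf{(A_\alpha)}$ holds with $\alpha=1$ and $w=(1+\ip{x}{\Gamma x})^{1/2}$, where $\mathsf A^*\Gamma+\Gamma\mathsf A=-\mathrm I$. So the MDP holds for all $\kappa<1$ for every centered Borel $H$ of at most quadratic growth. For $p>2$ the threshold is $p/(2p-2)$.

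Thus Theorem \ref{t1} contains Theorems 3.1--3.4 of \cite{GL}, with no regularity of $H$.

\subsection{More examples}

\begin{example}
For $dX_t=-X_t^3dt+dW_t$, the general theorem of \cite{GL} requires $p<2$, and $H(x)=x^3$ is handled there separately. Theorem \ref{t1} gives all $\kappa<1$ for $p\le6$. For $p>6$ the threshold is $(p-2)/(2p-8)$.
\end{example}

\begin{example}\label{ex2}
In Theorem \ref{t3}, let $d=q=1$, $\sigma=1$, $\bar b(x)=-r\sign(x)|x|^\alpha$ and $\bar H(x)=|x|^p$. Then $I(z)=\infty$ for $z<0$. For $z\ge0$,
\[
I(z)=\Big(\frac{r^2}{2\gamma}\Big)^\gamma\Big(\frac{2r\mathsf b}{1-\gamma}\Big)^{1-\gamma}z^\gamma,\qquad
\mathsf b=\int_0^1y^\alpha\sqrt{1-y^{p-2\alpha}}\,dy .
\]
To see this, take $\phi\ge0$ of area $z$ and let it return to zero with $u=0$. This does not change the cost and only adds area. The cost now equals $\frac12\int_{\{\phi>0\}}(\dot\phi^2+r^2\phi^{2\alpha})ds$. With $M=\max\phi$,
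\[
\tfrac12(\dot\phi^2+r^2\phi^{2\alpha})\ge\tfrac12r^2M^{2\alpha-p}\phi^p+r|\dot\phi|\phi^\alpha\sqrt{1-(\phi/M)^{p-2\alpha}} .
\]
So the cost is at least $\frac12r^2M^{2\alpha-p}z+2r\mathsf bM^{1+\alpha}$, and the minimum over $M$ is the stated value. Equality holds for the excursion with $|\dot\phi|=r\phi^\alpha\sqrt{1-(\phi/M)^{p-2\alpha}}$. An integration by parts shows that its area is $z$ at the minimizing $M$. If its duration is infinite, we cut it near zero and use \eqref{conn} below.
\end{example}

\begin{example}
In the previous example let $p=\alpha\in(-1,0)$ and $Q>0$. A loop has cost at least $\frac12r^2\int_{\{\phi\ne0\}}|\phi|^{2\alpha}ds$, and this is asymptotically attained by resting at one point. Hence $\bar\Psi(\lambda)=(\lambda^+)^2/(2r^2)$. For $1/(1-\alpha)<\kappa<1$, the speed is still $t^{2\kappa-1}$ and both tails are Gaussian. The left tail has variance $Q$, but the right one has variance $\max\{Q,r^{-2}\}$.
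\end{example}

\section{Proofs of the results of Section \ref{s3}}\label{s4}

\subsection{Proof of Theorem \ref{t1}}

For $\alpha=-1\le p$ we have $\kappa_1=\frac12$ and there is nothing to prove. Otherwise, take $\vt=\ell_t/t$ and $v=\ell_t^2/t$. Since $\widehat S_t=S_t$ on $\{\tau>t\}$, Theorem \ref{key} gives
\[
v^{-1}\log E_xe^{v\ip{\lambda}{\widehat S_t/\ell_t}}\to\Psi(\lambda).
\]
By the G\"artner--Ellis theorem, $\widehat S_t/\ell_t$ obeys the MDP.

By \eqref{expN} and \eqref{Grho}, $P_x(N_t>Kv)\le e^{-c_0Kv+o(v)}$ for every $K$. As $\ell_t=v/\vt$, exponential equivalence of $S_t/\ell_t$ and $\widehat S_t/\ell_t$ follows once we show that
\begin{equation}\label{rest}
|S_t-\widehat S_t|\le o(1/\vt)N_t+o(\ell_t)
\end{equation}
outside an event of probability $e^{-v/o(1)}$. There are three cases.

If $p\le2\alpha$, then $|S_t-\widehat S_t|\le CN_t$.

If $2\alpha<p<\alpha$, then $\alpha<0$ and $p/\alpha>1$. Splitting the integral at the level $w=\vt^{1/\alpha}$ gives
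\[
|S_t-\widehat S_t|\le C\vt^{p/\alpha-2}N_t+C\vt^{p/\alpha}t,
\]
which is \eqref{rest}.

If $p>2\alpha$ and $p\ge\alpha$, put $R=\ell_t^{1/(p+1-\alpha)}$. The hypothesis $\ell_t=o(t^{1/(2-\gamma)})$ says that $v=o(\ell_t^\gamma)$. By \eqref{exit}, $w(X)$ reaches $R$ before time $t$ with probability at most $C(1+t)e^{-\eps_0\ell_t^\gamma}$, which is negligible. If it does not, then
\[
|S_t-\widehat S_t|\le CR^{p-2\alpha}N_t=C\ell_t^{1-\gamma}N_t=o(1/\vt)N_t .\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{t3}}

Let $R\to\infty$ be a spatial scale, and put
\[
v=R^{1+\alpha},\qquad\ell=R^{p+1-\alpha},\qquad\vt=v/\ell=R^{2\alpha-p}.
\]
Take $\delta$ so small that $\rho^{2+2|\alpha|+|p|}=o(\min\{v,R\})$. The functions
\[
b_R(y)=R^{-\alpha}b(Ry),\qquad\sigma_R(y)=\sigma(Ry),\qquad H_R(y)=R^{-p}H(Ry)
\]
converge to $\bar b,\bar\sigma,\bar H$ locally uniformly on $\R^d\setminus\{0\}$.

Every $y\ne0$ can be joined to the origin, in both directions, by a \emph{connecting path} with
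\begin{equation}\label{conn}
T(\phi)\le C|y|^{1-\alpha},\qquad\cC(\phi)\le C|y|^{1+\alpha},\qquad|\cA(\phi)|\le C|y|^{p+1-\alpha}.
\end{equation}
By scaling, it is enough to take $|y|=1$. Under (L), the claim is controllability. Under (E), use $\phi(s)=s^jy$ on $[0,1]$ and its time reversal, with $j=1$ for $\alpha\ge0$ and $j=1/(1-\alpha)$ for $\alpha<0$. Cost and area are finite, since $j>\frac12$ and $jp>2j\alpha>-1$.

\step{Step 1. The local upper bound.}
Consider initial points $x_R$ and horizons $h=h_R$ with
\[
\limsup|x_R|/R\le K_0,\qquad h\vt^2/v\to\iota_0<\infty,\qquad hR^{\alpha-1}\to T_0\in[0,\infty].
\]
Here $R$ may run along a sequence. Put
\[
\xi=\frac{\widehat S_h}{\ell},\qquad\zeta=\frac{S_h-\widehat S_h}{\ell},\qquad\beta=\frac1h\int_0^h\one_{\{w\le2\rho\}}ds,
\]
with $\beta=1$ if $h=0$.

\begin{lemma}\label{up}
The triple $(\xi,\zeta,\beta)$ is exponentially tight at speed $v$. Suppose that $y,z,\beta_0$ and $L$ are such that, for every $\eps>0$,
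\[
\limsup v^{-1}\log P_{x_R}\big(|\xi-y|+|\zeta-z|+|\beta-\beta_0|\le\eps\big)>-L .
\]
Then for every $\lambda$ and $\eps>0$ there is a path $\phi$ with
\[
|\phi(0)|\le K_0,\qquad|\cA(\phi)-z|<\eps,\qquad
\cC(\phi)\le L-\ip{\lambda}{y}+\iota_0\beta_0\Psi(\lambda)+\eps .
\]
If $\alpha<1$ and $T_0<\infty$, we may also require $T(\phi)<(1-\beta_0)T_0+\eps$.
\end{lemma}

\begin{proof}
Let $\Omega_K=\{N_h\le Kv,\ \sup_{s\le h}w(X_s)\le KR\}$. By Lemma \ref{a1} and \eqref{Grho}, $\limsup v^{-1}\log P_{x_R}(\Omega_K^c)\to-\infty$ as $K\to\infty$. On $\Omega_K$ we have $|\zeta|\le CK^{1+p-2\alpha}$. Together with Theorem \ref{key}(i), this proves exponential tightness.

Fix $K$ for which the last upper limit is less than $-L$. Fix $\lambda$, and put $L'=L-\ip{\lambda}{y}+\iota_0\beta_0\Psi(\lambda)$. Take $\eps\in(0,1)$ and $0<2\eta<\eta_1<1$. The constants $C$ below do not depend on these three numbers. Let $D$ be the intersection of $\Omega_K$ with the event in the hypothesis. Along a sequence, $P_{x_R}(D)\ge e^{-Lv}$.

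\emph{Entropy estimate.} Put $\widetilde P=P_{x_R}(\,\cdot\,|D)$. By Girsanov's theorem for absolutely continuous measures \cite[Section III.3]{JS}, there is a predictable $u$, with $\int_0^h|u|^2ds<\infty$ $\widetilde P$-a.s., such that $\widetilde W=W-\int u\,ds$ is a $\widetilde P$-Wiener process. Let $u^k$ equal $u\one_{\{|X|\ge\eta R\}}$ until $\int|u|^2ds$ reaches $k$, and zero afterwards. Put
\[
\mathcal E=\exp\Big(\int u^kdW-\frac12\int|u^k|^2ds\Big).
\]
For large $R$, the sets $\{|x|\ge\eta R\}$ and $\{w\le2\rho\}$ are disjoint. So $\langle Z,\mathcal E\rangle=0$ by Theorem \ref{key}(i), and $Z\mathcal E$ is a $P_{x_R}$-supermartingale. Jensen's inequality gives
\[
4\ge P_{x_R}(D)\,\widetilde E[Z_h\mathcal E_h]\ge
\exp\Big(-Lv+\widetilde E\log Z_h+\frac12\widetilde E\int_0^h|u^k|^2ds\Big).
\]
On $D$ we have $\log Z_h\ge v(\ip{\lambda}{y}-\iota_0\beta_0\Psi(\lambda)-C\eps)$. Letting $k\to\infty$, we obtain
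\begin{equation}\label{ent}
\frac1{2v}\widetilde E\int_0^h|u|^2\one_{\{|X|\ge\eta R\}}ds\le L'+C\eps .
\end{equation}

\emph{Choice of a trajectory.} Put $Y_s=X_{R^{1-\alpha}s}/R$ and $\hat u_s=R^{-\alpha}u_{R^{1-\alpha}s}$ for $s\le hR^{\alpha-1}$. Then
\[
dY=(b_R(Y)+\sigma_R(Y)\hat u)ds+v^{-1/2}\sigma_R(Y)d\hat W
\]
with a $\widetilde P$-Wiener process $\hat W$. On $\Omega_K$,
\[
|Y|\le CK,\qquad\int|Y|^{2\alpha}\one_{\{|Y|\ge\eta\}}ds\le CK .
\]
So the time spent in $\{|Y|\ge\eta\}$ is at most a constant $\Theta(\eta)$. Hence the martingale
\[
\nu=v^{-1/2}\int\one_{\{|Y|\ge\eta\}}\sigma_R(Y)d\hat W
\]
tends to zero uniformly, in $\widetilde P$-probability. By \eqref{ent} and Markov's inequality, for each large $R$ in our sequence we can pick one trajectory in $D$ in such a way that
\begin{equation}\label{traj}
\sup|\nu|\to0,\qquad\frac12\int|\hat u|^2\one_{\{|Y|\ge\eta\}}ds\le L'+C\eps,
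\end{equation}
and $dY=(b_R+\sigma_R\hat u)ds+d\nu$ on every interval where $|Y|>\eta$.

\emph{Passage to the limit.} Call an \emph{arc} a component of $\{s:|Y_s|>\eta\}$ on which $|Y|$ reaches $\eta_1$. Every arc, except possibly the first, contains a crossing of the annulus $\eta_1/2\le|y|\le\eta_1$. For a crossing of duration $d_i$ with $\int|\hat u|^2ds=e_i$, the equation for $Y$ gives $d_i+e_i\ge c(\eta_1)$. We also have $\sum d_i\le\Theta(\eta_1/2)$ and $\sum e_i\le2(L'+C)$. So the number of arcs is at most some $n_1$ which does not depend on $\eta$.

Outside the arcs we have $|X|\le\eta_1R$. Therefore $\zeta$ differs from the integral of $H_R(Y)$ over the arcs by at most $CK\eta_1^{p-2\alpha}$. The total length of the arcs is at most $(1-\beta)hR^{\alpha-1}$.

By \eqref{traj}, $Y-\nu$ is equicontinuous on the arcs. Pass to a subsequence along which the number of arcs is constant, their lengths converge, $Y$ converges uniformly on each of them, and $\hat u$ converges weakly in $L^2$. The limits are paths in $\{|y|\ge\eta\}$ of total cost at most $L'+C\eps$. All their endpoints lie on the sphere $|y|=\eta$, with two possible exceptions: the last endpoint is arbitrary, and the first may be a limit of $x_R/R$.

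Join consecutive limits through the origin by connecting paths. If the first limit starts on the sphere, precede it by a connecting path from the origin. If there are no arcs, take the trivial path at the origin. By \eqref{conn}, the resulting path satisfies $|\phi(0)|\le K_0$ and
\begin{gather*}
\cC(\phi)\le L'+C\eps+Cn_1\eta^{1+\alpha},\\
|\cA(\phi)-z|\le\eps+CK\eta_1^{p-2\alpha}+Cn_1\eta^{p+1-\alpha}.
\end{gather*}
If $T_0<\infty$, then also $T(\phi)\le(1-\beta_0+\eps)T_0+Cn_1\eta^{1-\alpha}$. It remains to choose first $\eps$ and $\eta_1$, and then $\eta$, small enough.
\end{proof}

\step{Step 2. The lower bounds.}
Let $\mathsf v\to\infty$, and suppose that $h\vt^2/\mathsf v$ is bounded, with lower limit at least $\iota_0$. Then, for fixed $x$, $y$ and $\eps>0$,
\begin{equation}\label{bulk}
\liminf\mathsf v^{-1}\log P_x\big(|\vt S_h/\mathsf v-y|<\eps,\ \tau>h\big)\ge-J_{\iota_0}(y).
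\end{equation}
Indeed, along a subsequence the ratio converges to some $\iota'\ge\iota_0$. By Theorem \ref{key},
\[
\mathsf v^{-1}\log E_x[e^{\vt\ip{\lambda}{S_h}};\tau>h]\to\iota'\Psi(\lambda)
\]
for all $\lambda$, including $\lambda=0$. Now apply the G\"artner--Ellis theorem to the law conditioned on $\{\tau>h\}$, and use $J_{\iota'}\le J_{\iota_0}$.

\begin{lemma}\label{low}
Let $\phi$ be a path with $\phi(0)=0$, and let $\eps>0$. For large $R$ there is a nonrandom time $h'$ such that, whenever $w(x')\le\rho$,
\[
P_{x'}\big(|S_{h'}/\ell-\cA(\phi)|<\eps\big)\ge e^{-v(\cC(\phi)+\eps)}.
\]
Here $h'=O(\log R)$ if $\alpha\ge1$, and $h'\le(T(\phi)+\eps)R^{1-\alpha}$ if $\alpha<1$. If $\alpha<1$ and $\phi$ is a loop, the event may be intersected with $\{w(X_{h'})\le\rho\}$.
\end{lemma}

\begin{proof}
Assume (L). After setting $u=0$ on $\{\phi=0\}$, we have $\dot\phi=\mathsf A\phi+\mathsf Bu$ a.e. Take $h'=T(\phi)$ and add the drift $Ru$ to $W$. This change of measure has entropy at most $v\,\cC(\phi)$. Under it, $X-R\phi$ solves the original equation, so $X/R\to\phi$ uniformly in probability, uniformly in $x'$. Since $p>0$, $H_R\to\bar H$ uniformly on bounded sets, with $\bar H(0)=0$. So the probability of our event tends to one under the new measure, and \eqref{entropy} gives the claim.

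Assume (E). Choose finitely many components of $\{\phi\ne0\}$, say $n_0$, whose total area is within $\eps/4$ of $\cA(\phi)$. Trim them to pieces $\phi_i$, reparametrized by $[0,T_i]$, which avoid the origin and have total area within $\eps/2$ of $\cA(\phi)$. We can make all their endpoints smaller in norm than any given $\eta$, except for the last endpoint when $\phi(T)\ne0$.

Fix $\eps_1\le\frac18$. Say that $X$ is \emph{near} $\xx$ if $|X-\xx|\le\eps_1|\xx|$. We apply Lemma \ref{a3} to three kinds of moves. Let $r_0\ge1$ be a constant, depending on $\eps_1$, so large that $\varsigma\le\frac12$ in that lemma for the first two kinds.

1) A \emph{radial move} goes from near $\xx$, where $|\xx|\ge r_0$, to near $\xx'\in\{\xx/2,\xx,2\xx\}$. It follows the segment from the current position to $\xx'$ in time $|\xx|^{1-\alpha}$, in a tube of radius $\eps_1|\xx|/2$. Its probability is at least $\exp(-C|\xx|^{1+\alpha})$, and it changes $S$ by at most $C|\xx|^{p+1-\alpha}$.

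2) A \emph{short move} goes from any point of norm $O(\rho)$ to near a given $\xx$ with $r_0\le|\xx|<2r_0$. It follows a segment in unit time, in a tube of radius $\eps_1r_0$. By the choice of $\delta$, its probability is $e^{-o(v)}$ and it changes $S$ by $o(\ell)$.

3) A \emph{main move} goes from a point $R(\phi_i(0)+e)$ near $R\phi_i(0)$ to near $R\phi_i(T_i)$. It follows the curve $R\tilde\phi(R^{\alpha-1}s)$, where $\tilde\phi(s)=\phi_i(s)+(1-s/T_i)e$, in a tube of radius $\eps_1R\min|\phi_i|$. Here $\varsigma=O(1/v)$. We use the convergence of $b_R,\sigma_R,H_R$ and the inequality
\[
\ip{\dot\phi_i-\bar b}{(\bar\sigma\bar\sigma^*)^{-1}(\dot\phi_i-\bar b)}\le|u|^2 .
\]
They show that the probability is at least $e^{-v(\cC(\phi_i)+o(1))}$ and that $S$ changes by $\ell(\cA(\phi_i)+o(1))$. Here $o(1)\to0$ as $R\to\infty$ and then $\eps_1\to0$.

Now make a short move to the ray through $\phi_1(0)$, outward radial moves up to $R\phi_1(0)$, the main move along $\phi_1$, and inward radial moves down to a norm below $2r_0$. Repeat this for $\phi_2,\dots,\phi_{n_0}$. After the last main move we stop, unless $\phi$ is a loop, in which case we also make the inward moves.

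Summing geometric series, we see that all radial moves together cost at most $Cn_0\eta^{1+\alpha}v$ and change $S$ by at most $Cn_0\eta^{p+1-\alpha}\ell$. They last $O(\log R)$ if $\alpha\ge1$, and at most $Cn_0(\eta R)^{1-\alpha}$ if $\alpha<1$. All durations are nonrandom. The Markov property gives the claim when $\eta$, and then $\eps_1$, are small.
\end{proof}

\step{Step 3. Parts (a) and (b).}
Take $R=t^{\kappa/(p+1-\alpha)}$. Then
\[
\ell=t^\kappa,\qquad v=t^{\kappa\gamma},\qquad t\vt^2/v=t^{1-\kappa(2-\gamma)}\to\iota .
\]
Moreover, $tR^{\alpha-1}$ tends to infinity in (a) and equals $1$ in (b).

Apply Lemma \ref{up} with $x_R=x$, $K_0=0$ and $h=t$. Let $\eps\to0$ and optimize over $\lambda$. This gives the local upper bound for $(\xi,\zeta,\beta)$ with the rate
\[
J_\iota(y)+I(z)\ \text{ in (a)},\qquad J_{\iota\beta_0}(y)+I_{1-\beta_0}(z)\ \text{ in (b)}.
\]
Exponential tightness turns it into the required upper bound for $S_t^\kappa=\xi+\zeta$.

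For the lower bound near $y+z$, choose an almost optimal path $\phi$ for $I(z)$, or for $I_T(z)$. In (b), if $T>0$, a scaling with $c$ close to $1$ makes $T(\phi)<T$. If $T=0$, then $T(\phi)$ is arbitrarily small. Use \eqref{bulk} with $\mathsf v=v$ on $[0,t-h']$, and Lemma \ref{low} on $[t-h',t]$. In (a) we have $h'=o(t)$. In (b) we have $h'\le Tt$, or $h'/t$ is arbitrarily small if $T=0$. The Markov property gives the lower bound with the rate $J_\iota(y)+I(z)$, respectively $J_{\iota(1-T)}(y)+I_T(z)$.

Taking $y=0$ and using exponential tightness, we see that the level sets of $I$ in (a), and of $I_1$ in (b), are bounded. Both $J_\iota(y)$ and $I_T(z)$ are jointly lower semicontinuous in their two arguments. Hence the rate functions in (a) and (b) are good.

\step{Step 4. Part (c).}
Here $\alpha\le p<0$. Take $R=t^{(\kappa-1)/p}$ and $n=tR^{\alpha-1}$. Then $n\to\infty$, $t^\kappa=n\ell$, the stated speed is $nv$, and
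\[
\vt S_t=nvS_t^\kappa,\qquad t\vt^2/(nv)=R^{2(\alpha-p)}\to\iota .
\]
Write $\Xi=\max\{\iota\Psi,\bar\Psi\}$.

Fix $\lambda$ and $T,K_0\ge1$, and put
\[
M_R=\sup\{E_{x'}e^{\vt\ip{\lambda}{S_h}}:|x'|\le K_0R,\ h\le TR^{1-\alpha}\}.
\]
Outside the ball of radius $K_0R$ we have $\vt|H|\le CK_0^pR^{2\alpha}$. Divide $[0,t]$ into blocks of length at most $TR^{1-\alpha}$, and in each block apply the strong Markov property at the first visit to this ball. We get
\begin{equation}\label{blocks}
E_xe^{\vt\ip{\lambda}{S_t}}\le\big(M_Re^{CK_0^pTv}\big)^{\lceil n/T\rceil}.
\end{equation}
For $h\le TR^{1-\alpha}$, splitting at $w=\eta R$ gives
\[
\vt|S_h-\widehat S_h|\le C\eta^{p-2\alpha}N_h+C\eta^pTv .
\]
Take $\eta$ small. The Cauchy--Schwarz inequality, \eqref{expN} and Theorem \ref{key}(i) show that $\mathfrak m:=\limsup v^{-1}\log M_R$ is finite for every $\lambda$. By \eqref{blocks}, $S_t^\kappa$ is exponentially tight.

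Choose a sequence $(x_R,h_R)$ realizing $\mathfrak m$, with $h_RR^{\alpha-1}\to T_0\le T$. For this sequence $\iota_0=\iota T_0$. By the bound for $2\lambda$ and exponential tightness, the expectation is carried by a compact set of values of $(\xi,\zeta,\beta)$. Covering this set by small balls, we find a point $(y,z,\beta_0)$ at which the hypothesis of Lemma \ref{up} holds with $L=\ip{\lambda}{y+z}-\mathfrak m+1$. The lemma yields a path with $|\phi(0)|\le K_0$, $T(\phi)\le(1-\beta_0)T_0+1$ and
\[
\mathfrak m\le\ip{\lambda}{\cA(\phi)}-\cC(\phi)+\beta_0T_0\iota\Psi(\lambda)+2 .
\]
Stop $\phi$ at its last visit to the ball of radius $K_0$. This changes the area by at most $CK_0^pT$ and does not increase the cost. Now close it into a loop by connecting paths. If $\Xi(\lambda)<\infty$, the definition of $\bar\Psi$ gives
\[
\mathfrak m\le T\,\Xi(\lambda)+CK_0^pT+C',
\]
where $C'$ does not depend on $T$. Insert this in \eqref{blocks}, and let $T\to\infty$ and then $K_0\to\infty$. We obtain
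\[
\limsup(nv)^{-1}\log E_xe^{nv\ip{\lambda}{S^\kappa_t}}\le\Xi(\lambda).
\]
With exponential tightness, this proves the upper bound.

By convex duality, the Legendre transform of $\Xi$ is the lower semicontinuous envelope of
\[
Y\mapsto\inf\Big\{\pi_0J_\iota(y)+\sum_j\pi_j\frac{\cC(\phi_j)}{T(\phi_j)}:\ Y=\pi_0y+\sum_j\pi_j\frac{\cA(\phi_j)}{T(\phi_j)}\Big\}.
\]
The infimum is over $y$, finite families of loops $\phi_j$, and positive weights with $\pi_0+\sum_j\pi_j=1$. Fix such a representation. Apply Lemma \ref{low} to each $\phi_j$ exactly $\lfloor\pi_jn/T(\phi_j)\rfloor$ times in succession. This takes time at most $(1-\pi_0+C\eps)t$. On the remaining initial part of $[0,t]$, apply \eqref{bulk} with $\mathsf v=nv$ at the point $\pi_0y$. As $\eps\to0$, we have $J_{\iota(\pi_0-C\eps)}(\pi_0y)\to\pi_0J_\iota(y)$. This proves the lower bound. The rate function is good, by the lower bound and exponential tightness. \qed

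\subsection{Proof of Corollary \ref{cor}}

There is a path from the origin with nonzero area. Indeed, along a path passing through a point where $\bar H\ne0$, the accumulated area is not constant. Under (E), resting at that point long enough gives a loop with nonzero area, and for $\alpha<1$ scaling makes its duration as short as we wish. So each rate function in Theorem \ref{t3} is finite at some $z\ne0$.

For $\kappa>\kappa_1$, the speed in Theorem \ref{t3} is $o(t^{2\kappa-1})$, which is incompatible with the MDP. For $\kappa=\kappa_1$, take $z\ne0$ with $I(z)<\infty$. The rate at $sz$ is at most $s^\gamma I(z)$, which is less than $J(sz)=s^2J(z)$ for large $s$. The converse implication is Theorem \ref{t1}. \qed

\subsection{Proof of Theorem \ref{t2}}

Take $b(x)=-2xw^{\alpha-1}$. Then $\mathbf{(A_0)}$ and $\mathbf{(A_\alpha)}$ hold, and $\mu$ has a density proportional to $\exp(2\int_0^xb)$. Since $\kappa_1<1$, we have $p>2\alpha$ and $p\ge\alpha$.

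If $\alpha\ge0$ or $\kappa<1/(1-\alpha)$, then $\alpha>-1$ and $p>\alpha$. In this case Corollary \ref{cor} applies to $H=xw^{p-1}$.

Let $\alpha<0$ and $\kappa\ge1/(1-\alpha)$. For a large $L$, choose a smooth $U$ with $0\le U'\le1$, $U'=0$ on $(-\infty,L-1]$ and $U'=1$ on $[L,\infty)$. Put $H=-\LL U$. Then $H=|b|$ on $[L,\infty)$, so $|H|\le Cw^\alpha\le Cw^p$. Integration by parts gives $\mu(H)=0$ and
\[
Q=2\mu(HU)=\mu(U'^2)\le\mu([L-1,\infty)).
\]

Start at $x=1$. Let $R$ be the largest power of $2$ not exceeding $t^{(\kappa-1)/\alpha}$, so that $R^{1-\alpha}\le t$. We use the radial moves from the proof of Lemma \ref{low}, with $\eps_1=\frac18$ and with the duration reduced to $2^{-9}\xx^{1-\alpha}$. Then $\varsigma\le\frac12$ in Lemma \ref{a3} for all $\xx\ge1$, also when $\alpha=-1$. Move $1\to2\to\dots\to R$, which takes time at most $t/2$. Then repeat the move $R\to R$ until time $t$. The probability of all this is at least
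\[
\exp\big(-C(R^{1+\alpha}+\log R+tR^{2\alpha})\big)\ge\exp(-Ct^{2\kappa-1}).
\]
On this event $S_t\ge ctR^\alpha-O(1)$, so $S_t^\kappa\ge c$ for large $t$. The constants $c,C$ do not depend on $L$. The MDP would force $c^2/(2Q)\le C$, which is false for large $L$. \qed

\section{A statistical illustration}\label{s5}

Let $dX_t=-X_tdt+dW_t$. We estimate the stationary fourth moment $\frac34$ by $\widehat m_t=\frac1t\int_0^tX_s^4ds$. Here
\[
H=x^4-\tfrac34,\qquad U=\tfrac14x^4+\tfrac34x^2,\qquad Q=\mu(U'^2)=\tfrac{21}4,\qquad\gamma=\tfrac12,\qquad\kappa_1=\tfrac23 .
\]
Example \ref{ex2} gives $I(z)=2\sqrt{z/3}$ for $z\ge0$. By Theorems \ref{t1} and \ref{t3}, for $y>0$,
\[
-\log P\big(\widehat m_t-\tfrac34\ge yt^{\kappa-1}\big)\sim
\begin{cases}
\frac2{21}y^2\,t^{2\kappa-1},&\frac12<\kappa<\frac23,\\[1mm]
\min\limits_{0\le z\le y}\big\{\frac2{21}(y-z)^2+2\sqrt{z/3}\big\}\,t^{1/3},&\kappa=\frac23,\\[2mm]
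2\sqrt{y/3}\;t^{\kappa/2},&\kappa>\frac23 .
\end{cases}
\]
The middle line is the formula predicted in \cite{Sm}. Its minimizer jumps away from $z=0$ at $y_c=\frac32(7\sqrt3/2)^{2/3}\approx4.987$. So the normal approximation gives the correct exponential order of the error probability up to errors of size $y_ct^{-1/3}$, and underestimates it for larger errors.

\appendix
\section{Auxiliary estimates}\label{sA}

\begin{lemma}\label{a1}
Assume $\mathbf{(A_\alpha)}$. Let $G(y)=\exp(\eps_0y^{1+\alpha})$ with a small $\eps_0>0$ if $\alpha>-1$, and $G(y)=y^m$ with $2<m<1+2r/\Lambda$ if $\alpha=-1$. Then $V=G(w)$ satisfies, with some $c_0>0$,
\begin{equation}\label{drift}
\LL V\le-2c_0w^{2\alpha}V+C .
\end{equation}
Moreover, for all $x$, $t$ and $\rho,R\ge1$,
\begin{gather}
E_xe^{c_0N_t}\le\big(1+V(x)/G(\rho)\big)e^{Ct/G(\rho)},\label{expN}\\
P_x\Big(\sup_{s\le t}w(X_s)\ge R\Big)\le\frac{V(x)+Ct}{G(R)}.\label{exit}
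\end{gather}
\end{lemma}

\begin{proof}
Outside a compact set, $\LL V\le-rw^\alpha G'(w)+\frac\Lambda2G''(w)^+$. For $\alpha>-1$, the first term is a negative multiple of $\eps_0w^{2\alpha}V$, and the second is $O(\eps_0^2w^{2\alpha}V)$ at infinity. For $\alpha=-1$, their sum is $m(-r+\frac12(m-1)\Lambda)w^{-2}V$. This proves \eqref{drift}.

The function $f=1+V/G(\rho)$ is at most $2V/G(\rho)$ on $\{w>\rho\}$. Therefore
\[
\LL f+c_0w^{2\alpha}\one_{\{w>\rho\}}f\le Cf/G(\rho).
\]
The corresponding positive supermartingale gives \eqref{expN}. Finally, \eqref{exit} follows from $\LL V\le C$ by stopping.
\end{proof}

\begin{lemma}\label{a2}
Assume $\mathbf{(A_0)}$ and $\mathbf{(A_\alpha)}$. Then $X$ has a unique invariant probability measure $\mu$. Assume also $\mathbf{(A_p)}$.

If $\alpha>-1$, the equations \eqref{Q} have continuous solutions bounded by a power of $w$.

If $\alpha=-1$ and $-2<p<-1$, they have continuous solutions with $|U|\le Cw^{p+2}$ and $|U_2|\le Cw^2$.
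\end{lemma}

\begin{proof}
By $\mathbf{(A_0)}$, the process is irreducible and compact sets are petite \cite[Chapter 6]{MT}. We use the following result of Glynn and Meyn \cite[Theorem 3.2]{GM}. Suppose that $\LL V_0\le-\mathsf g+C\one_K$, where $V_0\ge0$ is finite, $\mathsf g\ge1$, and $K$ is a closed petite set. Then $X$ is positive Harris recurrent and $\mu(\mathsf g)<\infty$. Moreover, for each $|\mathsf f|\le\mathsf g$ there is a function $u$ with $|u|\le C(1+V_0)$ such that $u(X_t)+\int_0^t(\mathsf f(X_s)-\mu(\mathsf f))ds$ is a martingale.

For $k>0$, with $k\le m$ if $\alpha=-1$, we have outside a compact set
\begin{equation}\label{poly}
\LL w^k\le-cw^{k-1+\alpha}.
\end{equation}
So we may take $V_0=Cw^k$ and $\mathsf g=w^{k-1+\alpha}$, with any large $k$ if $\alpha>-1$ and with $k=2$ if $\alpha=-1$. The resulting $u$ is continuous. Indeed,
\[
u(x)=E_xu(X_1)+\int_0^1\big(E_x\mathsf f(X_s)-\mu(\mathsf f)\big)ds .
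\]
Both $u$ and $\mathsf f$ are $o(V)$ at infinity, and $E_xV(X_s)\le V(x)+Cs$. By truncation and the strong Feller property, the right side is a locally uniform limit of continuous functions. Two applications of this construction settle the case $\alpha>-1$.

For $\alpha=-1$ we first get $|U|\le Cw^2$. Let $\tau_K$ be the hitting time of a compact set outside which \eqref{poly} holds for $k=p+2$, $k=2$ and $k=m$. Then $\tau_K<\infty$ a.s., and $U(X_{t\wedge\tau_K})$ is bounded in $L^{m/2}$. Hence
\[
|U(x)|\le\sup_K|U|+CE_x\int_0^{\tau_K}w^pds\le Cw(x)^{p+2}.
\]
Thus $|H||U|\le Cw^{2p+2}$ is bounded, and the construction yields $U_2$.
\end{proof}

The last lemma uses the entropy inequality
\begin{equation}\label{entropy}
\log P(D)\ge-\frac{\mathrm{Ent}(\widetilde P|P)+\log2}{\widetilde P(D)},
\end{equation}
which follows by restricting both measures to $\{D,D^c\}$.

\begin{lemma}\label{a3}
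Let $a$ be bounded and invertible, and let $\psi$ be absolutely continuous on $[0,T]$ with $\psi(0)=x$. Let $\mathsf r>0$ satisfy $\varsigma:=T\mathsf r^{-2}\sup\trace a<1$. Suppose that
\[
\frac12\int_0^T\ip{\dot\psi_s-b(y_s)}{a(y_s)^{-1}(\dot\psi_s-b(y_s))}ds\le\mathsf S
\]
for every continuous $y$ with $\sup|y-\psi|\le\mathsf r$. Then
\[
\log P_x\Big(\sup_{s\le T}|X_s-\psi_s|<\mathsf r\Big)\ge-\frac{\mathsf S+\log2}{1-\varsigma}.
\]
\end{lemma}

\begin{proof}
Add to $W$ the drift $u=\sigma^*a^{-1}(X)(\dot\psi-b(X))$ until $|X-\psi|$ reaches $\mathsf r$. Since $\frac12\int|u|^2ds\le\mathsf S$, this defines a measure $\widetilde P$ with entropy at most $\mathsf S$. Under $\widetilde P$, the stopped process $X-\psi$ is a martingale with second moment at most $T\sup\trace a$. So our event has $\widetilde P$-probability at least $1-\varsigma$, and \eqref{entropy} applies.
\end{proof}

\end{document}
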